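\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amssymb,dsfont,enumitem}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrY}{\mathscr{Y}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\ind}[1]{{\mathds{1}_{{#1}}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{maintheorem}{Theorem}
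\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\title[Divergence below $L\log L$ on the Heisenberg group]
{The polynomial ergodic theorem on the Heisenberg group fails below $L \log L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\alpha<1$ we exhibit multi-dimensional polynomial ergodic averages on the discrete Heisenberg group, over integers or over primes, which converge almost everywhere for all functions in $L\log L$, but in every free action diverge almost everywhere for some function in $L(\log L)^\alpha$. The corresponding singular series diverge too. Both divergence results come from a lower bound for discrete maximal operators of Radon type.
\end{abstract}

\maketitle

\section{Introduction}
Let $(X,\calB,\mu)$ be a standard probability space, and let $S,T_1,\ldots,T_d$ be invertible measure preserving transformations of $X$ such that $T_1,\ldots,T_d$ commute, and each commutator $[S,T_l]$ commutes with $S,T_1,\ldots,T_d$. We call this a \emph{system}. Thus a system is an action of the step two nilpotent group $G_d$ defined by these relations, and $G_1$ is the discrete Heisenberg group. A system is \emph{free} if the fixed points of each nontrivial element of $G_d$ form a null set.

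Let $\calP=(\calP_1,\ldots,\calP_d):\ZZ^k\to\ZZ^d$ be a polynomial mapping, and set
\[
	g(n)=S^{n_1}T_1^{\calP_1(n)}\cdots T_d^{\calP_d(n)},\qquad n\in\ZZ^k.
\]
For $1\le i\le k$, let $\bbS_i$ be either $\NN$ or the set of primes $\PP$. We study the averages
\[
	\scrA_Nf(x)=\frac1{\#\Omega_N}\sum_{n\in\Omega_N}f\big(g(n)x\big),
	\qquad\text{where }\Omega_N=(\bbS_1\times\cdots\times\bbS_k)\cap[1,N]^k,\quad N\ge2.
\]
The question is how much integrability of $f$ is needed for their pointwise convergence. Our first result shows that a polynomial ergodic theorem for nilpotent groups cannot hold in $L(\log L)^\alpha$ for any $\alpha<1$.

\begin{maintheorem}
\label{thm:A}
Let $q\ge2$, $k=2^q+2$, $d=1$, and
\[
	g(n)=S^{n_1}T^{n_2^q+\cdots+n_k^q}.
\]
Assume that $\bbS_1=\NN$, and that $\bbS_2=\cdots=\bbS_k$ is either $\NN$ or $\PP$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In every system, and for every $f\in L\log L(X,\mu)$, the averages $\scrA_Nf$ converge almost everywhere.
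\item In every free system there is a function $f\ge0$, belonging to $L(\log L)^\alpha(X,\mu)$ for all $\alpha<1-1/q$, such that
\[
	\limsup_{N\to\infty}\scrA_Nf(x)=\infty
\]
for $\mu$-almost all $x\in X$.
\end{enumerate}
\end{maintheorem}
Hence the class $L(\log L)^\alpha$ guarantees convergence for all averages of this family if and only if $\alpha\ge1$. Part (i) follows quickly from known theorems. The new assertion is (ii).

Divergence does not depend on the special form of the polynomial. It is enough that $\calP$ takes many values, in the sense that for some $r\in\NN$ and $\sigma>0$,
\begin{equation}
	\label{eq:coll}
	\#\big\{(n,n')\in\Omega_N\times\Omega_N:\calP(n)=\calP(n')\big\}\lesssim N^{-r-\sigma}(\#\Omega_N)^2.
\end{equation}
The same condition also gives divergence of the singular series of Cotlar type with the Riesz kernel,
\[
	\scrH_Nf(x)=\sum_{0<|n|_\infty\le N}f\big(g(n)x\big)\frac{n_1}{|n|^{k+1}}\prod_{i=1}^k\lambda_i(n_i).
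\]
Here $\lambda_i\equiv1$ if $\bbS_i=\NN$. If $\bbS_i=\PP$, then $\lambda_i(\pm p)=\log p$ for $p\in\PP$, and $\lambda_i$ vanishes elsewhere.

\begin{maintheorem}
\label{thm:B}
Assume \eqref{eq:coll}. Let $\psi:[0,\infty)\to[1,\infty)$ be a non-decreasing function such that
\[
	\lim_{t\to\infty}\psi(t)(\log t)^{-\frac r{r+1}}=0.
\]
Then in every free system there is $f\ge0$ with $\int_Xf\psi(f)\,{\rm d}\mu<\infty$ and $\limsup_{N}\scrA_Nf=\infty$ almost everywhere. The same statement holds with $|\scrH_Nf|$ in place of $\scrA_Nf$.
\end{maintheorem}
Here are two more examples. In both, each variable may run through the integers or the primes. For $\calP(n)=n_1n_2\cdots n_k$, $k\ge2$, the divisor bound gives \eqref{eq:coll} with $r=k-1$. In particular, the averages
\[
	\frac1{N^2}\sum_{m,n=1}^Nf\big(S^mT^{mn}x\big)
\]
can diverge in $L(\log L)^\alpha$ for all $\alpha<1/2$. For $\calP(n)=(n_2,\ldots,n_{d+1})$, $d\ge2$, we have \eqref{eq:coll} with $r=d-1$. Therefore the averages of $f(S^{n_1}T_1^{n_2}\cdots T_d^{n_{d+1}}x)$ over cubes, in which all exponents are linear, can diverge in $L(\log L)^\alpha$ for all $\alpha<1-1/d$.

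To treat both kinds of operators together, for $N\in3\NN$ we let $\scrY_N$ stand either for $\scrA_N$ or for $\scrH_N-\scrH_{2N/3}$. Theorem \ref{thm:B} is deduced from the following quantitative failure of restricted weak type $(1,1)$.

\begin{maintheorem}
\label{thm:C}
Assume \eqref{eq:coll}. There are $C,c>0$ such that for every sufficiently large $m\in\NN$ one can find a system, a set $F\subset X$ with $\mu(F)\ge\exp(-Cm^{r+1})$, and a set $\calN\subset3\NN$ of cardinality $m^r$, satisfying
\[
	\mu\Big\{x\in X:\max_{N\in\calN}\scrY_N\ind{F}(x)\ge c\,m^r\mu(F)\Big\}\ge c.
\]
\end{maintheorem}
Thus the weak type $(1,1)$ norm of the maximum over these $m^r$ scales is comparable to the number of scales, which is the trivial upper bound.

Pointwise convergence in $L^p$, $p>1$, is due to Bourgain \cite{bou} for polynomials, and to Bourgain and Wierdl \cite{wie} for primes. For commuting transformations it was extended to polynomial mappings of several integer variables by Mirek and Trojan \cite{mt}, and to integer and prime variables, together with the singular series, by Trojan \cite{tr1}. The operators $\scrA_N$ and $\scrH_N$ are non-commutative versions of those in \cite{tr1}. Nilpotent groups are the setting of the Furstenberg--Bergelson--Leibman conjecture \cite{bl}. For one function and one variable, the $L^p$ theorem was proved by Ionescu, Magyar, Mirek and Szarek \cite{imms} in step two, and recently by Song \cite{song} in every step.

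At the endpoint, Buczolich and Mauldin \cite{bm} showed that averages along the squares may diverge in $L^1$. LaVictoire \cite{lav} extended this to higher powers and to primes, and Mousavi \cite{mou} to squares of primes. For convergence in Orlicz classes, see \cite{tr2, mou}. In the continuous theory, Seeger, Tao and Wright \cite{stw} proved weak type $L\log\log L$ bounds for maximal and singular Radon transforms along the parabola and other curved hypersurfaces. Hu, Shi and Zhou \cite{hsz} have recently used sets with small projections to disprove weak type $(1,1)$ for the Hilbert transform along the parabola. These results are all consistent with the guess that polynomial averages need only an iterated logarithm beyond $L^1$. Theorem \ref{thm:B} refutes this guess for nilpotent groups. We know of no earlier example of polynomial averages over cubes, in any nilpotent group, that diverge in $L(\log L)^\alpha$ for some $\alpha>0$. The class $L\log L$ is familiar from the theorem of Dunford \cite{dun} and Zygmund \cite{zyg}, and it is sharp for two commuting transformations if the sides of the rectangles vary independently \cite{hs}. In our averages there is only one parameter.

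Let us also say what is not proved here. Condition \eqref{eq:coll} forces $k\ge2$, and the construction uses non-commutativity, so we obtain nothing for one variable or for commuting transformations. We do not show that $L\log L$ suffices for all polynomial averages on nilpotent groups, and we do not determine the critical exponent of an individual polynomial.

We now outline the proof of Theorem \ref{thm:C}. In our system $S$ moves a point $(\tau,u)\in\TT\times\TT^r$ along a line whose direction is given by another coordinate $y\in\TT^r$, and $T_1,\ldots,T_d$ rotate $y$. By \eqref{eq:coll}, the average at scale $N$ samples all values of $y$, at a resolution finer than $1/N$ by a power of $N$. If $F$ is a thin neighbourhood of the graph of a slow velocity field, then $\scrA_N\ind{F}/\mu(F)$ is essentially a density of particles. They start uniformly distributed, each one moves on a straight line with the velocity given by the field at its starting point, and their density is averaged over times up to $N$.

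A planar Besicovitch construction with $2^m$ directions, used in each of the $r$ coordinates, gives a field for which this density at one time scale is $\gtrsim m^r$ on a set of measure $\gtrsim m^{-r}$. We superpose $m^r$ rescaled copies of this field. Each copy is written in the frame that moves with the coarser ones, and is given random phases. At the time scale of a given copy, the coarser copies have not yet produced any concentration, and the finer ones have already averaged out. So the $m^r$ scales yield independent sets of measure $\gtrsim m^{-r}$, all with the same height, and these sets cover a fixed proportion of the space. Each copy adds $O(m)$ to $\log(1/\mu(F))$, which explains the exponent $r/(r+1)$.

Several ingredients are classical. The planar construction is the Perron--Schoenberg tree in the explicit form used by Keich \cite{kei}, its second moment bound is C\'ordoba's \cite{cor}, and the use of disjoint extensions of the tubes goes back to Fefferman \cite{fef}. It is well known that such sets obstruct differentiation along H\"older vector fields, see \cite{ll}. The variance estimate in Section \ref{sec:fine} is of the kind used for multiplicative cascades \cite{kp}.

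The article is organized as follows. In Section \ref{sec:2} we list the properties of $\scrY_N$ that we use, and deduce Theorems \ref{thm:A} and \ref{thm:B} from Theorem \ref{thm:C}. Section \ref{sec:3} contains the construction at a single scale, and in Section \ref{sec:4} we combine the scales. Theorem \ref{thm:C} is proved in Section \ref{sec:5}.

\subsection*{Notation}
The relations $\lesssim$, $\gtrsim$ and $\simeq$ hide positive constants that may depend on $k$, $d$, $r$, $\sigma$ and $\calP$, but never on $m$ or $N$. It is convenient to put $\TT=\RR/10\ZZ$. Powers of $\TT$ carry the Haar probability measure and the distance induced by $|\cdot|_\infty$. By $|E|$ we denote the Haar measure of a subset of a torus, or the Lebesgue measure of a subset of $\RR$. Probability and expectation are denoted by $\Pr$ and $\EE$.

\section{Preliminaries}
\label{sec:2}

\subsection{Weights}
Let us write
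\[
	\scrY_Nf(x)=\sum_{n\in\ZZ^k}w_N(n)f\big(g(n)x\big),
\]
and $\Omega_N'=\Omega_N\cap(2N/3,N]^k$. If $k''$ is the number of prime variables, then by the prime number theorem $\#\Omega_N'\simeq\#\Omega_N\simeq N^k(\log N)^{-k''}$ for large $N$, and $\sum_{|n|\le N}\lambda_i(n)\lesssim N$. Hence there are $C_0,c_0>0$ such that the following properties hold for both choices of $\scrY_N$.
\begin{enumerate}[label={\bf Property \arabic*.}, ref=\arabic*, itemindent=*,leftmargin=0pt]
\item
\label{pr:1}
The weight $w_N$ is real, supported in $[-N,N]^k$, and $\sum_n|w_N(n)|\le C_0$.
\item
\label{pr:2}
We have $w_N(n)\ge0$ whenever $n_1\ge0$. For large $N$, we have $w_N\ge c_0/\#\Omega_N'$ on $\Omega_N'$.
\item
\label{pr:3}
If $N$ is large and $n$ is uniformly distributed in $\Omega_N'$, then $\Pr(n_1\in I)\lesssim|I|/N$ for each interval $I$ with $|I|\ge N^{1/2}$. For $\bbS_1=\PP$, this follows from the Brun--Titchmarsh inequality $\pi(x+H)-\pi(x)\le2H/\log H$, valid for $x\ge0$ and $H\ge2$, see \cite{mv}.
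\end{enumerate}
Moreover, \eqref{eq:coll} remains true with $\Omega'_N$ in place of $\Omega_N$.

\subsection{Transference}
The next lemma moves a counterexample from one system to every free system. It combines the ideas of Calder\'on \cite{cal} and Conze \cite{con} with the random translations used by Stein \cite{ste}.

\begin{lemma}
\label{lem:1}
Let $G$ be a countable amenable group, and let $(w_j)$ be a finite family of finitely supported real functions on $G$ with $\|w_j\|_{\ell^1}\le C_0$. For a measure preserving action of $G$ on a probability space, set
\[
	\scrM f(x)=\max_j\sum_{g\in G}w_j(g)f(gx).
\]
Suppose that for one action, on $(X_0,\mu_0)$, there are a set $F$ of positive measure and $\lambda,c>0$ such that $\mu_0\{\scrM\ind{F}\ge\lambda\}\ge c$. Then for every free action on a standard probability space $(X,\mu)$, and every $\beta\ge1$, there is $F'\subset X$ such that
\[
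	\mu(F')\le\frac{9\beta\mu_0(F)}c,\qquad\text{and}\qquad
	\mu\big\{\scrM\ind{F'}<\lambda/2\big\}\le3e^{-\beta}+\frac{18C_0\beta\mu_0(F)}{c\lambda}.
\]
\end{lemma}
\begin{proof}
Let $\Sigma$ be the union of the supports of the $w_j$. Choose a nonempty finite set $\Phi\subset G$ with $\#(\Sigma\Phi)\le2\#\Phi$. For $x_0\in X_0$, put
\[
	F_0=\{h\in\Sigma\Phi:hx_0\in F\},\qquad E_0=\{h\in\Phi:\scrM\ind{F}(hx_0)\ge\lambda\}.
\]
The integral of $3c^{-1}\mu_0(F)\#E_0-\#F_0$ with respect to $x_0$ is positive, so we can fix $x_0$ such that
\begin{equation}
	\label{eq:F0}
	\#F_0<3c^{-1}\mu_0(F)\#E_0.
\end{equation}
For each $h\in E_0$ there is $j(h)$ with $\sum_gw_{j(h)}(g)\ind{F_0}(gh)\ge\lambda$.

Let $D=E_0^{-1}\cup F_0^{-1}\Sigma$. There is a countable measurable partition of $X$ such that for almost all $x$ the points $gx$, $g\in D$, lie in different cells. Indeed, let $V$ run through a countable algebra separating the points of $X$. By freeness, the sets $V\setminus\bigcup_gg^{-1}V$, where $g$ runs through the nontrivial elements of $DD^{-1}$, cover almost all of $X$. It remains to make them disjoint.

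Let $U$ be the union of cells chosen independently, each with probability $p=\min\{1,\beta/\#E_0\}$, and let $F'=F_0U$. By \eqref{eq:F0},
\begin{equation}
	\label{eq:EF}
	\EE\,\mu(F')\le p\#F_0\le3\beta c^{-1}\mu_0(F).
\end{equation}
Fix $x$ as above and an order on $E_0$. With probability at least $1-e^{-\beta}$ there is $h\in E_0$ such that $h^{-1}x\in U$. Let us condition on the value of the first such $h$, and take $g\in\Sigma$. If $gh\in F_0$, then $gx\in F'$. If $gh\notin F_0$, then for each $b\in F_0$ we have $b^{-1}g\ne h^{-1}$, and so $b^{-1}gx\in U$ has conditional probability at most $p$. Hence the conditional expectation of
\[
	\sum_g|w_{j(h)}(g)|\cdot\big|\ind{F'}(gx)-\ind{F_0}(gh)\big|
\]
is at most $C_0p\#F_0$. By Markov's inequality and Fubini's theorem,
\begin{equation}
	\label{eq:EM}
	\EE\,\mu\big\{\scrM\ind{F'}<\lambda/2\big\}\le e^{-\beta}+2C_0\lambda^{-1}p\#F_0.
\end{equation}
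We finish by choosing $U$ so that neither of the random variables in \eqref{eq:EF} and \eqref{eq:EM} exceeds three times its mean.
\end{proof}

\subsection{Pointwise ergodic theorems}
\begin{proof}[Proof of Theorem \ref{thm:B}, assuming Theorem \ref{thm:C}]
We claim that for all $H\ge C_0$ and $\epsilon>0$ there are a finite set $\calN\subset3\NN$ and a bounded function $f\ge0$ on the given free system, with $f\ge1$ wherever $f\ne0$, such that
\begin{equation}
	\label{eq:block}
	\int_Xf\psi(f)\,{\rm d}\mu\le\epsilon,\qquad\text{and}\qquad\mu\Big\{\max_{N\in\calN}\scrY_Nf<H\Big\}\le\epsilon.
\end{equation}
Fix $\beta\ge1$ with $3e^{-\beta}\le\epsilon/2$. We apply Lemma \ref{lem:1} to the group $G_d$, the system $(X_0,\mu_0)$ given by Theorem \ref{thm:C}, and $\lambda=cm^r\mu_0(F)$. Property \ref{pr:1} forces $\lambda\le C_0$. Let $f=2H\lambda^{-1}\ind{F'}$. For large $m$ we have $f\le\exp(Cm^{r+1})$, so the two quantities in \eqref{eq:block} are bounded by
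\[
	18H\beta c^{-2}m^{-r}\psi\big(\exp(Cm^{r+1})\big)\qquad\text{and}\qquad\epsilon/2+18C_0\beta c^{-2}m^{-r},
\]
respectively. Since $\psi(\exp(Cm^{r+1}))=o(m^r)$, the claim follows by taking $m$ large.

Now choose $f_l$ and $\calN_l$ successively, using the claim with
\[
	H_l=C_0+l+C_0\sum_{i<l}\|f_i\|_{L^\infty},\qquad\epsilon_l=\frac{2^{-l}}{\max\{1,\#\calN_1,\ldots,\#\calN_{l-1}\}},
\]
and set $f=\sup_lf_l$. Because $\mu\{f_l\ne0\}\le2^{-l}$, the supremum is attained almost everywhere, and thus $\int f\psi(f)\,{\rm d}\mu\le1$. The function
\[
	R_l(x)=\sum_{N\in\calN_l}\sum_n|w_N(n)|\sum_{i>l}f_i\big(g(n)x\big)
\]
has integral at most $C_02^{-l}$, so $R_l\to0$ almost everywhere. Since $0\le f-f_l\le\sum_{i\ne l}f_i$, the Borel--Cantelli lemma shows that for almost all $x$ and all large $l$,
\[
	\max_{N\in\calN_l}\scrY_Nf(x)\ge H_l-C_0\sum_{i<l}\|f_i\|_{L^\infty}-R_l(x)\ge l-R_l(x).
\]
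Each $\scrY_Nf$ is finite almost everywhere, hence $\limsup_N\scrY_Nf=\infty$ almost everywhere. The two choices of $\scrY_N$ give the two assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $s=k-1=2^q+1$. By the asymptotic formulae in the problems of Waring \cite[Chapter 2]{vau} and Waring--Goldbach \cite{hua}, in which the singular series are bounded, an integer $h\ge2$ has $O(h^{s/q-1})$ representations as a sum of $s$ $q$-th powers of positive integers, and $O(h^{s/q-1}(\log h)^{-s})$ representations as a sum of $s$ $q$-th powers of primes. Since $s>q$, for $n$ uniformly distributed in $\Omega_N$ we obtain in both cases
\begin{equation}
	\label{eq:waring}
	\max_h\Pr\big(\calP(n)=h\big)\lesssim N^{-q}.
\end{equation}
This gives \eqref{eq:coll} with $r=q-1$ and $\sigma=1$. Part (ii) follows from Theorem \ref{thm:B}, with $\psi(t)=(\log t)^{1-1/q}/\log\log t$ for large $t$.

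For part (i) we use the argument of Dunford and Zygmund. We have $\scrA_N=D_NC_N$, where $C_Nf=N^{-1}\sum_{n=1}^Nf\circ S^n$, and $D_Nf$ is the mean of $f\circ T^{\calP(n)}$ over $\Omega_N$. By \eqref{eq:waring},
\[
	|D_Nf|\lesssim\frac1{sN^q}\sum_{h=1}^{sN^q}|f|\circ T^h,
\]
so $\sup_N|D_Nf|$ is of weak type $(1,1)$ by the maximal ergodic theorem. By \cite[Theorem A]{tr1}, polynomial averages of commuting transformations over integer and prime variables in cubes converge almost everywhere on $L^p$, $p>1$. Consequently, $D_Nf$ converges almost everywhere for each $f\in L^1$.

Let $f\in L\log L$. By Birkhoff's theorem $C_Nf$ tends almost everywhere to some $f^*\in L^1$, and by Wiener's dominated ergodic theorem \cite{wiener}, $\sup_N|C_Nf|\in L^1$. Therefore $h_M=\sup_{N\ge M}|C_Nf-f^*|$ tends to zero in $L^1$. Since for every $M$,
\[
	\limsup_{N\to\infty}|\scrA_Nf-D_Nf^*|\le\sup_ND_Nh_M,
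\]
the weak type estimate shows that the left-hand side vanishes almost everywhere.
\end{proof}

\section{Besicovitch sets}
\label{sec:3}

\subsection{The planar construction}
Fix $m\in\NN$, and let $\calD=\{i2^{-m}:0\le i<2^m\}$. To $a=\sum_{i=1}^m\epsilon_i2^{-i}\in\calD$, where $\epsilon_i\in\{0,1\}$, we attach the affine function with slope $a$,
\[
	\ell_a(\tau)=\sum_{i=1}^m\epsilon_i2^{-i}\Big(\tau+\frac im\Big).
\]
For $(\tau,u)\in\RR^2$, we set
\[
	h(\tau,u)=\#\big\{a\in\calD:|u-\ell_a(\tau)|\le2^{-m-2}\big\}.
\]
The following lemma is essentially contained in \cite{cor, kei}. We include the proof for completeness.

\begin{lemma}
\label{lem:2}
If $\tau\le-2$ and $a\ne a'$, then $|\ell_a(\tau)-\ell_{a'}(\tau)|\ge2^{-m}$. Moreover, there is a Borel set $I\subset[-1/2,0]$ with $|I|\ge1/4$, such that for each $\tau\in I$ the set $V_\tau=\{u:h(\tau,u)\ge m/12\}$ satisfies $|V_\tau|\ge(128m)^{-1}$.
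\end{lemma}
\begin{proof}
Let $\tau\le-2$. The numbers $c_i=|\tau+i/m|$, $1\le i\le m$, are decreasing and at least $1$. If $i$ is the first binary place where $a$ and $a'$ differ, then
\[
	|\ell_a(\tau)-\ell_{a'}(\tau)|\ge c_i\Big(2^{-i}-\sum_{i<l\le m}2^{-l}\Big)\ge2^{-m}.
\]
Next, let $\tau\in[-1/2,0]$ and $i_0=\lfloor-m\tau\rfloor\le m/2$. For $i>i_0$ we have $0<\tau+i/m\le(i-i_0)/m$, so the terms with $i>i_0$ contribute to $\ell_a(\tau)$ a number in $[0,2^{1-i_0}/m]$. There are $2^{i_0}$ choices of the other digits, thus
\begin{equation}
	\label{eq:supp}
	\big|\{u:h(\tau,u)>0\}\big|\le2^{i_0}\Big(\frac{2^{1-i_0}}m+2^{-m-1}\Big)\le\frac3m.
\end{equation}
If $|a-a'|=l2^{-m}>0$, then $|\ell_a(\tau)-\ell_{a'}(\tau)|\le2^{-m-1}$ only for $\tau$ in an interval of length $1/l$. Hence,
\[
	\int_{-1/2}^0\int_\RR h(\tau,u)^2\,{\rm d}u\,{\rm d}\tau\le2^m\cdot2^{-m-1}\Big(\frac12+2\sum_{l=1}^{2^m-1}\frac1l\Big)\le2m.
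\]
Let $I$ consist of those $\tau\in[-1/2,0]$ for which the inner integral is at most $8m$. Then $|I|\ge1/4$. Since $\int h(\tau,u)\,{\rm d}u=1/2$, by \eqref{eq:supp} and the Cauchy--Schwarz inequality, for $\tau\in I$ we get
\[
	\frac14\le\int_{V_\tau}h(\tau,u)\,{\rm d}u\le\big(8m|V_\tau|\big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{A partition of the torus}
Let $a_*=(1,\ldots,1)\in\RR^r$, and
\[
	\calV=\calD^r\cup\{a_*\},\qquad A=2^{mr+1}\ge\#\calV.
\]
For $a=(a(1),\ldots,a(r))\in\calD^r$ we define
\[
	W_a=\big\{(\tau,u)\in[-4,-2]\times\RR^r:|u_i-\ell_{a(i)}(\tau)|<2^{-m-1}\text{ for }1\le i\le r\big\},
\]
and we put $E=\{(\tau,u):\tau\in I,\ u\in V_\tau^r\}$. The functions $\ell_a$ map $[-4,0]$ into $[-4,1]$, so all these sets lie in $(-5,5)^{1+r}$, and we regard them as subsets of $\TT^{1+r}$. By Lemma \ref{lem:2}, the sets $W_a$ are disjoint. Let $W_{a_*}$ be the complement of their union. Then $(W_a:a\in\calV)$ is a partition of $\TT^{1+r}$. We say that a point is \emph{$\epsilon$-interior} if the closed ball of radius $\epsilon$ around it lies in a single part.

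\begin{proposition}
\label{prop:1}
The partition has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|E|\gtrsim m^{-r}$.
\item For each $z\in E$ there is a set $\Gamma(z)\subset\calD^r$, depending measurably on $z$, with $\#\Gamma(z)\ge(m/12)^r$, such that $z-s(1,a+e)\in W_a$ whenever $a\in\Gamma(z)$, $s\in[2,3]$ and $|e|_\infty\le2^{-m-4}$.
\item If $z\in E$, $s\in[-3,0]$ and $v\in\RR^r$, then $z-s(1,v)\in W_{a_*}$.
\item For $0<\epsilon\le1$, the points that are not $\epsilon$-interior form a set of measure $O(A\epsilon)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from Lemma \ref{lem:2}. For $z=(\tau,u)\in E$, let $\Gamma(z)$ be the set of $a\in\calD^r$ such that $|u_i-\ell_{a(i)}(\tau)|\le2^{-m-2}$ for all $i$. Its cardinality is $\prod_ih(\tau,u_i)\ge(m/12)^r$. For $a$, $s$ and $e$ as in (ii), we have $\tau-s\in[-4,-2]$, and
\[
	\big|u_i-s(a(i)+e_i)-\ell_{a(i)}(\tau-s)\big|=\big|u_i-\ell_{a(i)}(\tau)-se_i\big|\le7\cdot2^{-m-4}<2^{-m-1}.
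\]
In (iii) the first coordinate lies in $[-1/2,3]$, which is disjoint from $[-4,-2]$ modulo $10$. Lastly, a point that is not $\epsilon$-interior is within distance $\epsilon$ of the boundary of $W_a$ for some $a\in\calD^r$. Each of these boundaries consists of $2r+2$ flat faces of bounded diameter, which gives (iv).
\end{proof}

\section{Velocity fields}
\label{sec:4}
In this section we superpose $J$ copies of the partition, at time scales with ratio $B$, where
\[
	J=m^r,\qquad B=A^5.
\]
Let $\xi=(\xi_{j,b}:0\le j<J,\ 0\le b<B^j)$ be independent random variables, uniformly distributed in $\TT^{1+r}$, and let $\Xi$ be the underlying product of tori. A time coordinate $\tau\in\TT$ is always represented by a number in $[0,10)$, and we set $b_j(\tau)=\lfloor B^j\tau/10\rfloor$.

For $\bfa=(a_0,\ldots,a_{J-1})\in\calV^J$ and $0\le j\le J$, let
\[
	v_j(\bfa)=\sum_{i<j}B^{-i}a_i\in\RR^r.
\]
For $(\tau,u)\in\TT\times\TT^r$ and $j<J$, we define
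\begin{equation}
	\label{eq:Z}
	Z_j(\bfa;\tau,u)=\Big(B^j\tau,\ B^{2j}\big(u-\tau v_j(\bfa)\big)\Big)+\xi_{j,b_j(\tau)}\in\TT^{1+r},
\end{equation}
and
\[
	\chi_\bfa(\tau,u)=\prod_{j=0}^{J-1}\ind{W_{a_j}}\big(Z_j(\bfa;\tau,u)\big).
\]
Since $Z_j$ depends on $\bfa$ only through $a_0,\ldots,a_{j-1}$, the conditions in this product determine $a_0,a_1,\ldots$ in turn. Thus
\begin{equation}
	\label{eq:one}
	\sum_{\bfa\in\calV^J}\chi_\bfa(\tau,u)=1.
\end{equation}
We think of $(1,v_J(\bfa))$ as the velocity on the set where $\chi_\bfa=1$. For $t\in\RR$ and $\eta\in[0,B^{-J})^r$, the density at $(\tau,u)$ after time $t$ is
\begin{equation}
	\label{eq:rho}
	\rho(t,\eta)=\sum_{\bfa\in\calV^J}\chi_\bfa\Big(\tau-t,\ u-t\big(v_J(\bfa)+\eta\big)\Big).
\end{equation}
Let $\rho(t)$ be its mean over $\eta$. It is a function of $(\tau,u,\xi)$, and $0\le\rho(t)\le A^J$.

For each $0\le j<J$, suppose that we are given a probability measure $\nu_j^+$ on $[2B^{-j},3B^{-j}]$ and a non-negative measure $\nu_j^-$ on $[-3B^{-j},0]$, such that
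\begin{equation}
	\label{eq:nu}
	\nu_j^-(\RR)\le C_1,\qquad\text{and}\qquad\nu_j^+(\Delta)\le C_1B^j|\Delta|\quad\text{for all intervals $\Delta$ with }|\Delta|\ge B^{-J}.
\end{equation}
Our goal is the following proposition.

\begin{proposition}
\label{prop:2}
There is $c_1=c_1(r)>0$ with the following property. If $m$ is large in terms of $r$ and $C_1$, then for all $(\tau,u,\xi)$ in a subset of $\TT\times\TT^r\times\Xi$ of measure at least $c_1$, there is $j<J$ such that
\begin{equation}
	\label{eq:goal}
	\int\rho(t)\,{\rm d}\nu_j^+(t)\ge\Big(\frac m{12}\Big)^r-1,\qquad\text{and}\qquad\int\rho(t)\,{\rm d}\nu_j^-(t)\le\sqrt m.
\end{equation}
\end{proposition}

An index $j<J$ is called \emph{admissible} for $\tau$ if $B^j\tau-10b_j(\tau)\in[3,7)$. Since $b_i=\lfloor B^{i-j}b_j\rfloor$ for $i\le j$, an admissible index satisfies
\begin{equation}
	\label{eq:adm}
	\tau-t\in[0,10)\quad\text{and}\quad b_i(\tau-t)=b_i(\tau),\qquad\text{for all }i\le j\text{ and }|t|\le3B^{-j}.
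\end{equation}
Each $j$ is admissible for a set of $\tau$ of measure $2/5$. Hence the set of $\tau$ having at least $J/5$ admissible indices has measure at least $1/4$. For the rest of this section we fix such a $\tau$ and an arbitrary $u\in\TT^r$. All probabilities refer to $\xi$, and $\calF_j$ is the $\sigma$-algebra generated by the $\xi_{i,b}$ with $i\le j$.

\subsection{Coarse levels}
Let $\bfa^\circ$ be the unique sequence with $\chi_{\bfa^\circ}(\tau,u)=1$, and let $z_j=Z_j(\bfa^\circ;\tau,u)$. Both $z_j$ and $a^\circ_j$ are $\calF_j$-measurable, and $z_j-\xi_{j,b_j(\tau)}$ is determined by the $\xi_{i,b}$ with $i<j$. Therefore $z_0,\ldots,z_{J-1}$ are independent and uniformly distributed in $\TT^{1+r}$.

For an admissible $j$, let $\calE_j$ be the event that $j$ is the smallest admissible index with $z_j\in E$, and that $z_i$ is $(6/B)$-interior for all $i<j$. These events are disjoint and $\calE_j\in\calF_j$. By Proposition \ref{prop:1}(i) and (iv), for large $m$,
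\begin{equation}
	\label{eq:union}
	\sum_j\Pr(\calE_j)\ge1-(1-|E|)^{J/5}-O(JA/B)\ge c_2,
\end{equation}
where $c_2=c_2(r)>0$.

Let us abbreviate
\[
	Z_i^{t,\eta}(\bfa)=Z_i\Big(\bfa;\tau-t,\ u-t\big(v_J(\bfa)+\eta\big)\Big).
\]
For a fixed admissible $j$ and $\Gamma\subset\calV$, we define
\[
	R_\Gamma(t,\eta)=\sum_{\bfa}\prod_{i=j+1}^{J-1}\ind{W_{a_i}}\big(Z_i^{t,\eta}(\bfa)\big),
\]
where the sum is over all $\bfa\in\calV^J$ such that $a_i=a_i^\circ$ for $i<j$, and $a_j\in\Gamma$.

\begin{lemma}
\label{lem:3}
On the event $\calE_j$, for all $\eta\in[0,B^{-J})^r$ we have
\begin{align*}
	\rho(t,\eta)&\ge R_{\Gamma(z_j)}(t,\eta)&&\text{if }t\in[2B^{-j},3B^{-j}],\\
	\rho(t,\eta)&=R_{\{a_*\}}(t,\eta)&&\text{if }t\in[-3B^{-j},0].
\end{align*}
\end{lemma}
\begin{proof}
Let $|t|\le3B^{-j}$ and $i\le j$. Suppose that $a_l=a_l^\circ$ for all $l<i$. By \eqref{eq:Z} and \eqref{eq:adm},
\begin{equation}
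	\label{eq:move}
	Z_i^{t,\eta}(\bfa)=z_i-B^it\Big(1,\ B^i\big(v_J(\bfa)+\eta-v_i(\bfa)\big)\Big)=z_i-B^it\,(1,a_i+e),
\end{equation}
where $e=\sum_{i<l<J}B^{i-l}a_l+B^i\eta$. Observe that
\[
	|e|_\infty\le\sum_{l\ge1}B^{-l}\le\frac2B\le2^{-m-4}.
\]
If $i<j$, the point \eqref{eq:move} is within distance $6/B$ of $z_i$, so it belongs to $W_{a_i^\circ}$. By induction on $i$, the product of the factors with $i<j$ in a term of \eqref{eq:rho} equals one if $a_i=a_i^\circ$ for all $i<j$, and zero otherwise.

For the remaining terms we use \eqref{eq:move} with $i=j$, recalling that $z_j\in E$. If $B^jt\in[2,3]$, then by Proposition \ref{prop:1}(ii) the $j$-th factor equals one whenever $a_j\in\Gamma(z_j)$. If $B^jt\in[-3,0]$, then by Proposition \ref{prop:1}(iii) it equals one exactly when $a_j=a_*$.
\end{proof}

\subsection{Fine levels}
\label{sec:fine}
\begin{lemma}
\label{lem:4}
Let $j$ be admissible, and let $\Gamma$ be an $\calF_j$-measurable random subset of $\calV$. Then $\EE(R_\Gamma(t,\eta)\mid\calF_j)=\#\Gamma$ for all $t$ and $\eta$. If $\overline R_\Gamma$ is the mean of $R_\Gamma(t,\eta)$ with respect to $\eta$ and ${\rm d}\nu_j^+(t)$, then
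\[
	\EE\big(|\overline R_\Gamma-\#\Gamma|^2\mid\calF_j\big)\le40C_1A^{-1}.
\]
\end{lemma}
\begin{proof}
For fixed $\bfa$, $t$ and $\eta$, the point $Z_l^{t,\eta}(\bfa)$ is a deterministic translate of $\xi_{l,b_l(\tau-t)}$. The range of summation in $R_\Gamma$ is $\calF_j$-measurable. Hence for $j\le i<J$,
\[
	\EE\big(R_\Gamma(t,\eta)\mid\calF_i\big)=\sum_\bfa\prod_{l=j+1}^i\ind{W_{a_l}}\big(Z_l^{t,\eta}(\bfa)\big)\prod_{l=i+1}^{J-1}|W_{a_l}|.
\]
Because $\sum_a|W_a|=1$, this equals $\#\Gamma$ if $i=j$. Bounding the indicators by one, we also get
\begin{equation}
	\label{eq:triv}
	\EE\big(R_\Gamma(t,\eta)\mid\calF_i\big)\le A^{i-j+1}.
\end{equation}
Given $t,t'\in[2B^{-j},3B^{-j}]$, let $i$ be the largest index less than $J$ such that $b_i(\tau-t)=b_i(\tau-t')$. By \eqref{eq:adm} we have $i\ge j$. At the levels $l>i$, the functions $R_\Gamma(t,\eta)$ and $R_\Gamma(t',\eta')$ involve different variables $\xi_{l,b}$, so they are conditionally independent given $\calF_i$. Therefore their conditional covariance given $\calF_j$ vanishes if $i=j$, and by \eqref{eq:triv} it is at most $A^{2(i-j+1)}$ if $i>j$.

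The pairs $(t,t')$ with a given value of $i$ satisfy $|t-t'|<10B^{-i}$. By \eqref{eq:nu}, they have $\nu_j^+\otimes\nu_j^+$-measure at most $20C_1B^{j-i}$. Integrating the covariances, and using $B=A^5$, we obtain
\[
	\EE\big(|\overline R_\Gamma-\#\Gamma|^2\mid\calF_j\big)\le20C_1\sum_{l\ge1}A^{2l+2}B^{-l}\le40C_1A^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:2}]
We condition on $\calF_j$ and work on $\calE_j$. By Lemmas \ref{lem:3} and \ref{lem:4} with $\Gamma=\Gamma(z_j)$, and Chebyshev's inequality, the first inequality in \eqref{eq:goal} fails with conditional probability at most $40C_1/A$. By the same lemmas with $\Gamma=\{a_*\}$, the conditional expectation of $\int\rho\,{\rm d}\nu_j^-$ is at most $C_1$. So the second inequality fails with conditional probability at most $C_1/\sqrt m$. For large $m$, the two probabilities add up to at most $1/2$.

In view of \eqref{eq:union}, the probability that \eqref{eq:goal} holds for some $j$ is at least $c_2/2$. Integrating over $\tau$ and $u$, we get the assertion with $c_1=c_2/8$.
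\end{proof}

\section{Maximal estimates}
\label{sec:5}
In this section we prove Theorem \ref{thm:C}. Fix an integer $\Lambda\ge3$ such that
\begin{equation}
	\label{eq:Lambda}
	\sigma\Lambda\ge2r+\sigma+2,
\end{equation}
and set
\[
	M=B^{\Lambda J},\qquad N_j=3MB^{-j},\qquad\calN=\{N_j:0\le j<J\}.
\]
Then $\#\calN=m^r$, and all elements of $\calN$ are large when $m$ is large.

\subsection{The system}
Let $X=\TT\times\TT^r\times\TT^r\times(\TT^r)^d\times\Xi$, with the Haar probability measure $\mu$. For $x=(\tau,u,y,\theta,\xi)$, where $\theta=(\theta_1,\ldots,\theta_d)$, we define
\[
	Sx=\big(\tau-M^{-1},u-y,y,\theta,\xi\big),\qquad T_lx=\big(\tau,u,y+\theta_l,\theta,\xi\big).
\]
These maps are invertible and preserve $\mu$, and $T_1,\ldots,T_d$ commute. The maps $ST_l$ and $T_lS$ differ by the translation of $u$ by $\theta_l$, which commutes with $S,T_1,\ldots,T_d$. Thus we have a system, and
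\begin{equation}
	\label{eq:orbit}
	g(n)x=\big(\tau-n_1/M,\ u-n_1y_n,\ y_n,\ \theta,\ \xi\big),\qquad\text{where }y_n=y+\sum_{l=1}^d\calP_l(n)\theta_l.
\end{equation}
For $\bfa\in\calV^J$, let $Q_\bfa\subset\TT^r$ be the cube $M^{-1}\big(v_J(\bfa)+[0,B^{-J})^r\big)$. Its measure is $1/K$, where $K=(10MB^J)^r$. We define
\[
	F=\bigcup_{\bfa\in\calV^J}\big\{x\in X:\chi_\bfa(\tau,u)=1\text{ and }y\in Q_\bfa\big\},\qquad f=K\ind{F}.
\]
By \eqref{eq:one}, we have $\mu(F)=1/K$. Moreover, $\log K\lesssim J\log B\lesssim m^{r+1}$, so $F$ has the size required in Theorem \ref{thm:C}. It remains to show that $\max_j\scrY_{N_j}f\gtrsim m^r$ on a set of measure $\gtrsim1$.

\subsection{The lower bound}
Let $\nu_j^+$ be the distribution of $n_1/M$ for $n$ uniformly distributed in $\Omega'_{N_j}$, and let
\[
	\nu_j^-=\sum_{n:\,n_1<0}|w_{N_j}(n)|\,\delta_{n_1/M}.
\]
These measures are supported in $[2B^{-j},3B^{-j}]$ and $[-3B^{-j},0]$, respectively. Since $\Lambda\ge3$, we have $MB^{-J}\ge N_j^{1/2}$. Hence Properties \ref{pr:1} and \ref{pr:3} give \eqref{eq:nu} with $C_1$ independent of $m$.

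Let us fix $(\tau,u,\xi)$ in the set provided by Proposition \ref{prop:2}, and an index $j$ satisfying \eqref{eq:goal}. From now on probabilities refer to $(y,\theta)$. By Property \ref{pr:2},
\begin{equation}
	\label{eq:split}
	\scrY_{N_j}f(x)\ge c_0U^+-U^-,
\end{equation}
where
\[
	U^+=\frac1{\#\Omega'_{N_j}}\sum_{n\in\Omega'_{N_j}}f\big(g(n)x\big),\qquad U^-=\sum_{n:\,n_1<0}|w_{N_j}(n)|f\big(g(n)x\big).
\]
In view of \eqref{eq:orbit}, $f(g(n)x)$ depends on $(y,\theta)$ only through $y_n$, which is uniformly distributed in $\TT^r$. Substituting $y_n=M^{-1}(v_J(\bfa)+\eta)$ on $Q_\bfa$, and comparing with \eqref{eq:rho}, we find that
\begin{equation}
	\label{eq:mean}
	\EE f\big(g(n)x\big)=\sum_{\bfa\in\calV^J}K\int_{Q_\bfa}\chi_\bfa\big(\tau-n_1/M,\ u-n_1y_n\big)\,{\rm d}y_n=\rho(n_1/M).
\end{equation}
Consequently, by \eqref{eq:goal},
\[
	\EE U^+\ge(m/12)^r-1,\qquad\text{and}\qquad\EE U^-\le\sqrt m.
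\]

Next, we estimate the variance of $U^+$. If $\calP(n)\ne\calP(n')$, then $y_{n'}-y_n$ is a function of $\theta$ that is uniformly distributed in $\TT^r$, while $y_n$ is uniformly distributed and independent of $\theta$. Thus $y_n$ and $y_{n'}$ are independent, and the corresponding terms of $U^+$ are uncorrelated. If $\calP(n)=\calP(n')$, then $0\le f\le K$ and \eqref{eq:mean} show that the covariance of $f(g(n)x)$ and $f(g(n')x)$ is at most $KA^J\le KB^J$. Therefore, by \eqref{eq:coll} for $\Omega'_{N_j}$, and \eqref{eq:Lambda},
\[
	\operatorname{Var}U^+\lesssim N_j^{-r-\sigma}KB^J\lesssim\big(MB^{-J}\big)^{-r-\sigma}\big(MB^J\big)^rB^J=M^{-\sigma}B^{(2r+\sigma+1)J}\le B^{-J}.
\]
For large $m$, the inequalities of Chebyshev and Markov imply that with probability at least $1/2$,
\[
	U^+\ge(m/12)^r-2,\qquad\text{and}\qquad U^-\le4\sqrt m.
\]
Integrating over $(\tau,u,\xi)$ and using \eqref{eq:split}, we conclude that for large $m$,
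\[
	\mu\Big\{x\in X:\max_{N\in\calN}\scrY_Nf(x)\ge\frac{c_0}2\Big(\frac m{12}\Big)^r\Big\}\ge\frac{c_1}2.
\]
Since $f=\ind{F}/\mu(F)$, this completes the proof of Theorem \ref{thm:C}. \qed

\end{document}
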